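\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\setlist[enumerate]{label=(\roman*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Bc}{\mathcal{B}_{\mathrm{c}}}
\newcommand{\cl}[1]{\operatorname{c}_{\mathrm{l}}^{#1}}
\newcommand{\ws}{\operatorname{ws}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\loc}[1]{\textsf{local-}#1\textsf{-covering}}

\title{Local Biclique Covering Numbers:\\ A Complexity Dichotomy and Hardness of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

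\begin{document}
\maketitle

\begin{abstract}
The local biclique covering number $\cl{\Bc}(H)$ is the least $k$ such that the edges of $H$ can be covered by complete bipartite subgraphs with no vertex in more than $k$ of them.
Goetze and Schwebler recently proved that deciding $\cl{\Bc}(H)\le k$ is $\NP$-complete when $k$ belongs to the input, and asked about fixed $k$.
We strengthen their theorem in two directions.
First, we prove $\NP$-completeness for every fixed $k\ge2$. In fact, for hosts of maximum degree at most $\Delta$, the problem is $\NP$-complete if $k\ge 2$ and $\Delta\ge\max\{4,2k-1\}$, and polynomial otherwise.
Second, approximating $\cl{\Bc}$ within any constant factor is $\NP$-hard, and the Exponential Time Hypothesis excludes a factor $n^{c/\log\log n}$ for some $c>0$. The same holds for the minimum weighted size of a biclique cover.
We also settle their question on local covers with arbitrary bipartite graphs for every fixed $k$.
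\end{abstract}

\section{Introduction}

A $\calG$-cover of a graph $H$ writes its edge set as a union of subgraphs from a class $\calG$ (see Section~\ref{sec:prelim} for definitions).
The \emph{global} $\calG$-covering number counts how many subgraphs are needed.
The \emph{local} $\calG$-covering number $\cl{\calG}(H)$ only counts how many of them have to meet in a single vertex~\cite{KU}.
For the class $\Bc$ of complete bipartite graphs, or \emph{bicliques}, a cover is a data structure for $H$: each vertex lists the sides of the bicliques it belongs to, and adjacency can be read off from two such lists.
Then $\cl{\Bc}(H)$ is the best possible bound on the length of the longest list.
The least possible total length is the \emph{minimum weighted size} $\ws(H)$, which governs the running time of algorithms working on the compressed graph~\cite{FM}.

Fishburn and Hammer~\cite{FH} asked in 1996 whether computing $\cl{\Bc}$ is $\NP$-hard, and Goetze and Schwebler~\cite{GS} recently proved that it is.
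Their reduction distinguishes the values $k$ and $k+1$ for a number $k$ that grows with the instance.
It leaves open whether covers with short lists can be found efficiently when they exist, and whether the optimum can be approximated within a constant factor.
The aim of this paper is to show that both tasks are hard.

\subsection{Contribution}

Table~\ref{tab:overview} compares our results with those of~\cite{GS}. Here $\calB$ is the class of all bipartite graphs and $n$ is the order of the host.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Goetze and Schwebler~\cite{GS} & this paper\\
\midrule
$\cl{\Bc}(H)\le k$ & $\NP$-complete, $k$ in the input & $\NP$-complete for each $k\ge2$ (Thm.~\ref{thm:dichotomy})\\
\quad for bounded degree & -- & full dichotomy (Thm.~\ref{thm:dichotomy})\\
approximating $\cl{\Bc}$, $\ws$ & -- & no constant factor unless $\PP=\NP$ (Thm.~\ref{thm:approx})\\
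$\cl{\calB}(H)\le k$ & $\NP$-complete for $k=2$ & $\NP$-complete for each $k\ge2$ (Thm.~\ref{thm:bip})\\
\bottomrule
\end{tabular}
\caption{Overview of the results.}
\label{tab:overview}
\end{table}

\paragraph{A dichotomy for the $k$-local $\Bc$-covering problem.}
Goetze and Schwebler ask whether deciding $\cl{\Bc}(H)\le k$ is $\NP$-complete for every fixed $k\ge2$ \cite[Section~6.2]{GS}. No such $k$ was known.
We answer the question and determine the exact maximum degree at which hardness begins.

\begin{theorem}\label{thm:dichotomy}
Fix integers $k,\Delta\ge1$. On hosts of maximum degree at most $\Delta$, the $k$-\loc{$\Bc$} problem is $\NP$-complete if $k\ge2$ and $\Delta\ge\max\{4,2k-1\}$, and lies in $\PP$ otherwise.
The hardness holds for bipartite hosts, and for $k=2$ it holds for planar bipartite hosts.
\end{theorem}

\paragraph{Hardness of approximation.}
Our second result replaces the gap between $k$ and $k+1$ by an almost polynomial ratio. One reduction handles both the longest list and the total length.

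\begin{theorem}\label{thm:approx}
The following hold for each of $\cl{\Bc}$ and $\ws$, already on bipartite hosts.
\begin{enumerate}
\item Approximating the parameter within any constant factor is $\NP$-hard.
\item For every $\gamma\in(0,1)$, it has no polynomial-time $2^{(\log n)^{1-\gamma}}$-approximation, unless every problem in $\NP$ can be solved in quasi-polynomial time.
\item Suppose there is a $\gamma>0$ such that \textsf{3-SAT} on $N$ variables has no $2^{O(N^\gamma)}$-time algorithm. Then, for some $c>0$, the parameter has no polynomial-time $n^{c/\log\log n}$-approximation.
\end{enumerate}
\end{theorem}

The assumption in (iii) follows from the Exponential Time Hypothesis~\cite{IP}.

\paragraph{The $k$-local $\calB$-covering problem.}
For the class $\calB$, hardness is proved in~\cite{GS} for $k=2$, and the cases $k\ge3$ are posed as a question \cite[Section~6.2]{GS}. A short argument settles all of them.

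\begin{theorem}\label{thm:bip}
The $k$-\loc{$\calB$} problem is $\NP$-complete for every fixed $k\ge2$.
\end{theorem}

\subsection{Related Work}

\paragraph{Complexity of biclique covers.}
The global $\Bc$-covering problem is $\NP$-complete by work of Orlin~\cite{Orlin}. Chalermsook, Heydrich, Holm and Karrenbauer~\cite{CHHK} used graph products to rule out $n^{1-\varepsilon}$-approximations.
This does not transfer to the local setting, where a cover may use many bicliques at no cost.
Computing $\ws$ is $\NP$-hard as well; see Esmailpour, Le and Sintos~\cite{ELS}, who extend this to a more general cost function and give approximation algorithms for geometric hosts.
We know of no earlier result that excludes constant-factor approximations of $\cl{\Bc}$ or $\ws$.
For covers with cliques, the local problem is known to be hard for every fixed $k\ge4$~\cite{PRT}.

\paragraph{Origin of the techniques.}
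Passing through covers with optional edges is an idea of Orlin~\cite{Orlin}, carried over to the local setting in~\cite{GS}.
The gadgets of~\cite{GS} raise hitcounts additively, so we need a different way of removing optional edges.
The connection between star covers and orientations is due to Knauer and Ueckerdt~\cite{KU}, and its use on graphs without $4$-cycles appears in~\cite{GS}.
We amplify gaps by means of an operator norm that behaves well under products, in the spirit of the approach of Dinur and Steurer to parallel repetition~\cite{DS}.
Two further ingredients have well-known models: Feige and Kilian~\cite{FK} cover an instance by a whole family of solutions, and Dinur~\cite{Dinur} adds trivially satisfiable constraints to obtain expansion.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, and logarithms have base $2$.

\paragraph{$\calG$-covers and covering problems.}
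We use the terminology of~\cite{GS}.
A \emph{$\calG$-cover} of a graph $H$, the \emph{host}, is a list of subgraphs of $H$ from $\calG$, the \emph{guests}, such that each edge of $H$ lies in some guest.
Guests need not be induced, and we discard guests without edges.
The \emph{hitcount} $\hit(v)$ is the number of guests containing the vertex $v$.
A cover is \emph{$k$-local} if all hitcounts are at most $k$, and its \emph{weighted size} is $\sum_v\hit(v)$.
Thus $\cl{\calG}(H)$ is the least $k$ for which a $k$-local $\calG$-cover exists, $\ws(H)$ is the least weighted size of a $\Bc$-cover, and
\begin{equation}\label{eq:ws}
\ws(H)\le |V(H)|\cdot\cl{\Bc}(H).
\end{equation}
The \emph{$k$-\loc{$\calG$} problem} asks whether $\cl{\calG}(H)\le k$.
For $\calG\in\{\calB,\Bc\}$ it lies in $\NP$, since a minimal cover has at most $|E(H)|$ guests.
A \emph{$\rho$-approximation} of a parameter returns a number between its value and $\rho$ times its value.

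We write $A\times B$ for the biclique with sides $A$ and $B$; a \emph{star at $v$} is a biclique $\{v\}\times B$.
Restricting all guests of a $\Bc$-cover to an induced subgraph gives a $\Bc$-cover of that subgraph.

\paragraph{Paying for edges.}
Given a $\Bc$-cover, we say that $u$ \emph{pays for} the edge $uv$ if there is a guest in which $v$ is the only neighbor of $u$.

\begin{lemma}\label{lem:pay}
Every $k$-local $\Bc$-cover of a graph $H$ has the following properties.
\begin{enumerate}
\item An edge that lies on no $4$-cycle is paid for by at least one of its ends.
\item A vertex of degree greater than $k$ pays for at most $k-1$ edges.
\item If $k=2$ and $u$ pays for $uv$, then all other edges at $u$ lie in a common guest.
\item If $k=2$, $u$ pays for $uv$, and $u$ has a neighbor $v'\ne v$ of degree $1$ in $H$, then every neighbor $x\ne v$ of $u$ pays for $ux$.
\end{enumerate}
\end{lemma}
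\begin{proof}
An edge of a biclique whose ends both have degree at least $2$ in it lies on a $4$-cycle, which gives (i).
Each edge that $u$ pays for uses up a guest containing no other edge at $u$, which gives (ii) and (iii).
In (iv), the guest given by (iii) contains $uv'$, so it is a star at $u$.
\end{proof}

\paragraph{Two hard problems.}
The \emph{incidence graph} of a CNF formula joins each clause to its variables.

\begin{theorem}[Dahlhaus et al.~\cite{DJPSY}]\label{thm:sat}
Satisfiability is $\NP$-complete for CNF formulas with planar incidence graph in which each clause has two or three literals and each variable occurs in exactly three clauses, twice positively and once negatively.
\end{theorem}

Call a graph $G$ \emph{$\varepsilon$-far} if every map $V(G)\to[3]$ leaves at least $\varepsilon|E(G)|$ edges monochromatic.

\begin{theorem}[Petrank~\cite{Petrank}]\label{thm:gap3col}
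There are a constant $\varepsilon\in(0,1)$ and a polynomial-time reduction that maps satisfiable \textsf{3-SAT} formulas to $3$-colorable graphs and unsatisfiable ones to $\varepsilon$-far graphs.
\end{theorem}

\section{Local biclique covers for fixed $k$}

In this section we prove Theorem~\ref{thm:dichotomy}.
We establish hardness for $k=2$ in Section~\ref{sec:two}, lift it to larger $k$ in Section~\ref{sec:larger}, and treat the polynomial cases in Section~\ref{sec:poly}.

\subsection{Two Bicliques per Vertex}\label{sec:two}

\begin{proposition}\label{prop:two}
The $2$-\loc{$\Bc$} problem is $\NP$-complete on planar bipartite hosts of maximum degree at most $4$.
\end{proposition}

We use three gadgets, shown in Figure~\ref{fig:gadgets}. Each has distinguished vertices called \emph{ports}.
\begin{itemize}
\item The \emph{variable gadget} consists of a $4$-cycle $abcd$, a vertex $w$ adjacent to $b$, and pendant vertices $b'$ at $b$ and $w'$ at $w$. The ports $a,c$ are \emph{positive}, and the port $w$ is \emph{negative}.
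\item The \emph{$2$-clause gadget} is a path $r_1yr_2$ with pendant vertices $r_1',y',r_2'$ at $r_1,y,r_2$, respectively. Its ports are $r_1,r_2$.
\item The \emph{$3$-clause gadget} has vertices $z$ and $p_i,q_i,r_i,s_i$ for $i\in[3]$, with indices modulo $3$. The vertex $p_i$ is adjacent to $z,q_i,q_{i+1},r_i$, and $s_i$ is adjacent to $r_i,q_{i+1}$. Its ports are $r_1,r_2,r_3$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=15pt,font=\scriptsize},
 port/.style={v,fill=black!20,thick}]
\begin{scope}
\node[v] (d) at (-1,0) {$d$}; \node[port] (a) at (0,0.9) {$a$};
\node[v] (b) at (1,0) {$b$}; \node[port] (c) at (0,-0.9) {$c$};
\node[port] (w) at (2.1,0) {$w$};
\node[v] (bb) at (1.1,1) {$b'$}; \node[v] (ww) at (2.1,1) {$w'$};
\draw (a)--(b)--(c)--(d)--(a) (b)--(w) (b)--(bb) (w)--(ww);
\end{scope}
\begin{scope}[xshift=3.8cm]
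\node[port] (u1) at (0,0) {$r_1$}; \node[v] (y) at (1,0) {$y$}; \node[port] (u2) at (2,0) {$r_2$};
\node[v] (uu1) at (0,1) {$r_1'$}; \node[v] (yy) at (1,1) {$y'$}; \node[v] (uu2) at (2,1) {$r_2'$};
\draw (u1)--(y)--(u2) (u1)--(uu1) (y)--(yy) (u2)--(uu2);
\end{scope}
\begin{scope}[xshift=9.2cm]
\node[v] (z) at (0,0) {$z$};
\foreach \i/\t in {1/90,2/210,3/330}{
 \node[v] (p\i) at (\t:1) {$p_\i$};
 \node[v] (q\i) at (\t-60:1) {$q_\i$};
 \node[port] (r\i) at (\t+14:1.9) {$r_\i$};
 \node[v] (s\i) at (\t+46:1.9) {$s_\i$};}
\foreach \i/\j in {1/2,2/3,3/1}{
 \draw (z)--(p\i) (q\i)--(p\i)--(q\j) (p\i)--(r\i)--(s\i)--(q\j);}
\end{scope}
\end{tikzpicture}
\caption{The variable gadget, the $2$-clause gadget and the $3$-clause gadget. Ports are shaded.}
\label{fig:gadgets}
\end{figure}

In a cover of a gadget, call a port \emph{free} if it is hit once, and \emph{central} if some guest is a star at this port.

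\begin{lemma}\label{lem:gadgetcovers}
The gadgets have $2$-local $\Bc$-covers of the following kinds.
\begin{enumerate}
\item In the variable gadget, the positive ports are free and the negative port is central.
\item In the variable gadget, the negative port is free and the positive ports are central.
\item In a clause gadget, any one prescribed port is central and the other ports are free.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $\{a,c\}\times\{b,d\}$, $\{b\}\times\{b',w\}$ and $\{w\}\times\{w'\}$.
For (ii), take $\{w\}\times\{b,w'\}$, $\{b\}\times\{a,c,b'\}$, $\{a\}\times\{d\}$ and $\{c\}\times\{d\}$.
In (iii), we may assume by symmetry that $r_1$ is prescribed.
For the $2$-clause gadget, take $\{r_2\}\times\{y,r_2'\}$, $\{y\}\times\{r_1,y'\}$ and $\{r_1\}\times\{r_1'\}$.
For the $3$-clause gadget, take
\begin{gather*}
\{p_2,s_2\}\times\{r_2,q_3\},\qquad \{p_3,s_3\}\times\{r_3,q_1\},\qquad \{p_1,p_2\}\times\{z,q_2\},\\
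\{p_3\}\times\{z,q_3\},\qquad \{p_1\}\times\{q_1,r_1\},\qquad \{s_1\}\times\{q_2\},\qquad \{r_1\}\times\{s_1\}.\qedhere
\end{gather*}
\end{proof}

In the hosts we build, each port has exactly one edge leaving its gadget, called its \emph{link}, and no other edge leaves a gadget. In particular, all ports have degree $3$.

\begin{lemma}\label{lem:gadgetsound}
Every $2$-local $\Bc$-cover of such a host satisfies the following.
\begin{enumerate}
\item If the negative port of a variable gadget pays for its link, then neither positive port does.
\item Each clause gadget has a port that does not pay for its link.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $w$ pays for its link. Two applications of Lemma~\ref{lem:pay}(iv) show that $b$ pays for $bw$, and then that $a$ pays for $ab$ and $c$ pays for $cb$. By Lemma~\ref{lem:pay}(ii), neither $a$ nor $c$ pays for its link. This proves (i).

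The same argument handles the $2$-clause gadget. If $r_1$ pays for its link, then $y$ pays for $yr_1$, so $r_2$ pays for $r_2y$ and hence not for its link.

Now suppose that all ports of a $3$-clause gadget pay for their links.
By Lemma~\ref{lem:pay}(iii), some guest $D_i$ contains both $r_ip_i$ and $r_is_i$.
Since $s_i$ is adjacent to neither $z$ nor $q_i$, the guest $D_i$ contains neither $p_iz$ nor $p_iq_i$.
Hence both of these edges lie in the second guest $G_i$ at $p_i$.
The vertex $z$ is hit at most twice, so $G_i=G_{i+1}$ for some $i$.
This guest has $z,q_i$ on one side and $p_i,p_{i+1}$ on the other.
But $q_i$ and $p_{i+1}$ are not adjacent, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\Phi$ be a formula as in Theorem~\ref{thm:sat}.

\smallskip\noindent\textbf{Construction.}
Take a variable gadget for each variable and a clause gadget of the appropriate size for each clause.
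For each occurrence of a variable in a clause, link a port of the clause gadget to a port of the variable gadget whose sign is that of the occurrence, using every port once.
The resulting graph $H$ has maximum degree $4$.
It is bipartite, because each gadget is bipartite with all its ports on one side, and links only join variable gadgets to clause gadgets.
Each gadget has a plane drawing with its ports on the outer face. As there are at most three ports, this drawing or its mirror image realizes any prescribed cyclic order of them. Hence $H$ is planar.

No link lies on a $4$-cycle. Indeed, the links form a matching, so such a cycle would contain exactly two links, and they would join the same two gadgets. But no variable occurs twice in a clause.

\smallskip\noindent\textbf{Correctness.}
Suppose $\Phi$ has a satisfying assignment, and select one true literal in each clause.
By Lemma~\ref{lem:gadgetcovers}, we can cover the variable gadgets so that the ports of true literals are free, and the clause gadgets so that the ports of unselected literals are free, with all remaining ports central.
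Then every link has a free end.
If its other end is central, add the link to a star at that end. Otherwise both ends are free, and we use the link as a new guest.
The result is a $2$-local $\Bc$-cover of $H$.

Conversely, take a $2$-local $\Bc$-cover of $H$. Set a variable to false exactly if its negative port pays for its link.
By Lemma~\ref{lem:gadgetsound}(ii), each clause gadget has a port that does not pay for its link. By Lemma~\ref{lem:pay}(i), the variable port at the other end pays for this link.
If that port is negative, the variable is false. If it is positive, the variable is true by Lemma~\ref{lem:gadgetsound}(i). In both cases the clause is satisfied.
\end{proof}

\subsection{Larger Values of $k$}\label{sec:larger}

Goetze and Schwebler pass from $k$ to $k+1$ by adding a universal vertex to several copies of the host~\cite{GS}. To keep the host bipartite and the degree optimal, we attach regular graphs by bridges instead.

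\begin{proposition}\label{prop:larger}
For every fixed $k\ge3$, the $k$-\loc{$\Bc$} problem is $\NP$-complete on bipartite hosts of maximum degree at most $2k-1$.
\end{proposition}
\begin{proof}
Fix a bipartite $(2k-2)$-regular graph $Q$ without $4$-cycles.
For example, take two copies of $\mathbb{Z}_{2^{2k-1}}$ and join $x$ in the first copy to $x+2^i$ in the second for $0\le i<2k-2$.
A $4$-cycle would give $2^i+2^h=2^j+2^l$ with $i\notin\{j,l\}$, which is impossible.

\smallskip\noindent\textbf{Construction.}
Let $H$ be bipartite with maximum degree at most $4$.
For each $v\in V(H)$, add $k-2$ new copies of $Q$ and join $v$ by an edge, a \emph{bridge}, to one vertex of each copy.
The resulting graph $H'$ is bipartite and has maximum degree at most $\max\{k+2,2k-1\}=2k-1$.
By Proposition~\ref{prop:two}, it suffices to show that $\cl{\Bc}(H)\le2$ if and only if $\cl{\Bc}(H')\le k$.

\smallskip\noindent\textbf{Correctness.}
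Given a $2$-local cover of $H$, orient each copy of $Q$ so that all in- and outdegrees equal $k-1$, and direct each bridge towards its copy.
At every vertex of a copy, add the star formed by the incoming edges.
Such a vertex is hit $1+(k-1)$ times, and a vertex of $H$ is hit at most $2+(k-2)$ times.

Conversely, take a $k$-local cover of $H'$ and a copy of $Q$.
Its $(k-1)|V(Q)|$ edges lie on no $4$-cycle of $H'$, so each is paid for by a vertex of the copy.
These vertices have degree at least $2k-2>k$, so each pays for at most $k-1$ edges.
Therefore none of them pays for the bridge, and by Lemma~\ref{lem:pay}(i) the end of the bridge in $H$ pays for it.
Thus every $v\in V(H)$ lies in $k-2$ guests in which it has no neighbor from $H$.
Restricting the cover to $H$ gives a $2$-local cover.
\end{proof}

\subsection{The Polynomial Cases}\label{sec:poly}

The only polynomial case that needs work is $k=2$, $\Delta=3$.

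\begin{proposition}\label{prop:subcubic}
Let $H$ have maximum degree at most $3$, and let $W$ be the set of vertices of degree $3$ that lie on no $4$-cycle. Then $\cl{\Bc}(H)\le2$ if and only if every component of $H[W]$ contains at most one cycle.
\end{proposition}
\begin{proof}
In a $2$-local cover, each edge of $H[W]$ is paid for by one of its ends, and each vertex of $W$ pays for at most one edge, by Lemma~\ref{lem:pay}. So no component of $H[W]$ has more edges than vertices. This proves necessity.

For sufficiency, we first deal with the vertices on $4$-cycles.
Starting from $D=\varnothing$, we grow a set $D$ of such vertices and a list of guests inside $H[D]$ with the following invariant:
\begin{quote}
Each vertex of $D$ either is hit at most twice and has no uncovered edge, or is hit once and has exactly one uncovered edge.
\end{quote}
Let $C$ be a $4$-cycle with $V(C)\not\subseteq D$.
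By the invariant, a vertex of $D$ has at most one neighbor outside $D$.
So $V(C)\cap D$ is empty, consists of two consecutive vertices of $C$, or consists of three vertices.
In the first two cases, add $C$ as a guest. In the third case, add the star formed by the two edges of $C$ at the vertex outside $D$. Then add $V(C)$ to $D$.
Each new vertex of $D$ is hit once and has two covered edges.
Each old vertex in the new guest had an uncovered edge, which is now covered, and is now hit twice.
Hence the invariant is preserved. We repeat this step until $D$ contains all vertices on $4$-cycles.

By assumption, $H[W]$ has an orientation with outdegrees at most $1$.
For each $v\in W$, add the star of all edges of $H$ at $v$ except its outgoing edge, if there is one.
Finally, add each edge that is still uncovered as a guest.
A vertex of $W$ lies in its own star and in at most one other.
A vertex of $D$ gains at most one hit per uncovered edge, so it is hit at most twice by the invariant.
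All other vertices have degree at most $2$ and receive one hit per edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The hard cases are Propositions~\ref{prop:two} and~\ref{prop:larger}.
For $k=1$, we test whether every component with an edge is a biclique.
If $\Delta\le2k-2$, then $H$ has an orientation with outdegrees at most $\lceil\Delta/2\rceil\le k-1$, and the stars of incoming edges form a $k$-local cover, as in~\cite{KU}.
The remaining case $k=2$, $\Delta=3$ is Proposition~\ref{prop:subcubic}.
\end{proof}

\section{Hardness of approximating local biclique covers}

In this section we derive Theorem~\ref{thm:approx} from the following reduction. Throughout, $\varepsilon$ is the constant of Theorem~\ref{thm:gap3col}.

\begin{theorem}\label{thm:reduction}
There are constants $\eta,C>0$ with the following property. Given an integer $t\ge1$ and a graph $G$ with $m\ge2$ edges and no isolated vertices, one can compute in time $m^{O(t)}$ an integer $k\ge 1$ and a bipartite graph $H$ on $n$ vertices, where $m^t\le n\le m^{Ct}$, such that
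\begin{enumerate}
\item if $G$ is $3$-colorable, then $\cl{\Bc}(H)\le k$, and
\item if $G$ is $\varepsilon$-far, then $\ws(H)\ge2^{\eta t-1}kn$.
\end{enumerate}
\end{theorem}

The proof has three steps.
We attach to partial covering problems a norm that is submultiplicative under powers (Section~\ref{sec:patterns}).
We then create a constant gap for this norm (Section~\ref{sec:base}).
Finally, we remove the optional edges at the cost of a factor $2$ (Section~\ref{sec:optional}).

\subsection{Partial Covers and Their Powers}\label{sec:patterns}

\begin{definition}
A \emph{pattern} $\Pi=(X,Y,S,F)$ consists of disjoint nonempty finite sets $X,Y$ and disjoint sets $S,F\subseteq X\times Y$ of \emph{required} and \emph{forbidden} pairs. All other pairs in $X\times Y$ are \emph{optional}.
We write $d(u)$ for the number of required pairs containing $u\in X\cup Y$, and we demand that $d(u)\ge1$.
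A rectangle $A\times B\subseteq X\times Y$ is \emph{admissible} if it contains no forbidden pair.
An \emph{$(a,b)$-cover} of $\Pi$ is a list of admissible rectangles covering $S$ in which each $x\in X$ is used at most $a$ times and each $y\in Y$ at most $b$ times.
\end{definition}

In the language of~\cite{GS}, these are $S$-partial $\Bc$-covers of the bipartite graph with edge set $(X\times Y)\setminus F$, with a separate bound for each side.

Let $M$ be the $X\times Y$ matrix with entry $1/\sqrt{d(x)d(y)}$ at each $(x,y)\in S$ and $0$ elsewhere. Write $M[A,B]$ for its submatrix with rows $A$ and columns $B$, and $\|\cdot\|$ for the spectral norm. We define
\[
\sigma(\Pi)=\max\{\|M[A,B]\| : A\times B\text{ is admissible}\}.
\]
If $f$ and $g$ are functions on $X$ and $Y$ whose supports form an admissible rectangle, then
\begin{equation}\label{eq:sigma}
\sum_{(x,y)\in S}f(x)g(y)\le\sigma(\Pi)\Bigl(\sum_x d(x)f(x)^2\Bigr)^{1/2}\Bigl(\sum_y d(y)g(y)^2\Bigr)^{1/2}.
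\end{equation}

The \emph{power} $\Pi^t$ is the pattern on $X^t$ and $Y^t$ in which a pair of tuples is required if it is required in all coordinates, and forbidden if it is forbidden in at least one.

\begin{lemma}\label{lem:power}
We have $\sigma(\Pi^t)\le\sigma(\Pi)^t$. If $\Pi$ has an $(a,b)$-cover, then $\Pi^t$ has an $(a^t,b^t)$-cover.
\end{lemma}
\begin{proof}
The values $d(\cdot)$ multiply over the coordinates, so the matrix of $\Pi^t$ is the Kronecker power $M^{\otimes t}$.
Let $A\times B$ be nonempty and admissible in $\Pi^t$, and let $A_i,B_i$ be the projections of $A,B$ to coordinate $i$.
Each $A_i\times B_i$ is admissible in $\Pi$, and $M^{\otimes t}[A,B]$ is a submatrix of $\bigotimes_i M[A_i,B_i]$.
Its norm is therefore at most $\prod_i\|M[A_i,B_i]\|\le\sigma(\Pi)^t$.
For the second claim, take all $t$-fold products of rectangles of the given cover.
\end{proof}

\subsection{A Constant Gap for Partial Covers}\label{sec:base}

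\begin{lemma}\label{lem:base}
Let $\delta=\varepsilon/324$. From a graph $G$ with $m\ge1$ edges and no isolated vertices one can compute in polynomial time a pattern $\Pi_G=(X,Y,S,F)$ with $|X|,|Y|\le21m$ and $|S|=54m$ such that
\begin{enumerate}
\item if $G$ is $3$-colorable, then $\Pi_G$ has a $(1,2)$-cover, and
\item if $G$ is $\varepsilon$-far, then $\sigma(\Pi_G)^2\le(1-\delta)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction.}
We build a system of $3m$ triples. Its \emph{points} are the vertices of $G$, one further point $z$, and four points $w_e,o_e^1,o_e^2,o_e^3$ for each edge $e$.
For each edge $e=uv$, with its ends named in a fixed order, we take the triples
\[
T_e^1=\{u,v,o_e^1\},\qquad T_e^2=\{u,w_e,o_e^2\},\qquad T_e^3=\{w_e,z,o_e^3\}.
\]
The last two do not restrict the colors of $u$ and $z$. Their purpose is to keep every point close to $z$.

Let $X$ consist of all $(T,\lambda)$ where $T$ is a triple and $\lambda\colon T\to[3]$ is a bijection.
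Let $Y$ consist of all $(p,c)$ where $p$ is a point and $c\in[3]$.
The pair formed by $(T,\lambda)$ and $(p,c)$ is optional if $p\notin T$. If $p\in T$, it is required when $\lambda(p)=c$ and forbidden otherwise.
Then $|X|=18m$, $|Y|\le3(6m+1)$ and $|S|=54m$.
Moreover, $d(T,\lambda)=3$, and $d(p,c)$ is twice the number of triples containing $p$.

\smallskip\noindent\textbf{Proof of (i).}
A proper $3$-coloring of $G$ extends to a coloring $\psi$ of the points that is bijective on every triple: color $z$ arbitrarily, give $w_e$ a color different from those of $u$ and $z$, and give each $o_e^i$ the color missing from its triple.
For each of the six permutations $\pi$ of $[3]$, take the admissible rectangle
\[
\{(T,\pi\circ\psi|_T): T\text{ a triple}\}\times\{(p,\pi(\psi(p))): p\text{ a point}\}.
\]
Each element of $X$ is used by exactly one of these rectangles, which contains all three of its required pairs. Each element of $Y$ is used by exactly two.

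\smallskip\noindent\textbf{Proof of (ii).}
Let $A\times B$ be admissible.
If $B$ contains $(p,c)$ and $(p,c')$ with $c\ne c'$, then $A$ contains no $(T,\lambda)$ with $p\in T$. The columns of $M[A,B]$ belonging to $p$ are then zero, and we delete them.
So we may assume that there is a coloring $\psi$ of all points such that every element of $B$ has the form $(p,\psi(p))$.

As $M$ is nonnegative, it suffices to bound $\|M[A,B]\xi\|$ for nonnegative vectors $\xi$ indexed by $B$.
Write the entry of $\xi$ at $(p,\psi(p))$ as $\sqrt{d(p,\psi(p))}\,g_p$, and put $g_p=0$ if $(p,\psi(p))\notin B$.
For a triple $T$, let $n_T$ be the number of $\lambda$ with $(T,\lambda)\in A$.
By admissibility, each such $\lambda$ agrees with $\psi$ on all $p\in T$ with $g_p>0$. Put
\[
N_T=\sum_{p\in T}g_p^2,\qquad L_T=3N_T-n_T\Bigl(\sum_{p\in T}g_p\Bigr)^2,\qquad N=\sum_TN_T,\qquad L=\sum_TL_T.
\]
The formulas for $d(\cdot)$ give
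\begin{equation}\label{eq:norms}
\|\xi\|^2=2N\qquad\text{and}\qquad\|M[A,B]\xi\|^2=\frac13\sum_Tn_T\Bigl(\sum_{p\in T}g_p\Bigr)^2=N-\frac L3.
\end{equation}
We claim that for all distinct points $p,p'$ of a triple $T$,
\begin{align}
L_T&\ge(g_p-g_{p'})^2,\label{eq:L1}\\
L_T&\ge g_p^2\qquad\text{if }\psi(p)=\psi(p').\label{eq:L2}
\end{align}
If $g$ is positive on at least two points of $T$, then $n_T\le1$. So $L_T\ge 3N_T-(\sum_{p\in T}g_p)^2$, which is the sum of the three squared differences of $g$ on $T$.
If $g$ is positive on exactly one point of $T$, then $n_T\le2$, so $L_T\ge N_T$.
If $g$ vanishes on $T$, then $L_T=0$. This proves \eqref{eq:L1}.
If $g_p$ or $g_{p'}$ is zero, then \eqref{eq:L2} follows from \eqref{eq:L1}. Otherwise $\psi(p)=\psi(p')$ forces $n_T=0$, and $L_T=3N_T\ge g_p^2$.

For an edge $e=uv$, let $L_e=\sum_{i=1}^3L_{T_e^i}$. By the Cauchy--Schwarz inequality, $\sum_i (L_{T_e^i})^{1/2}\le\sqrt{3L_e}$.
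Following the chain $T_e^3,T_e^2,T_e^1$ from $z$ and using \eqref{eq:L1}, we find that every point $p$ of these triples satisfies $|g_p-g_z|\le\sqrt{3L_e}$, and hence $g_p^2\le2g_z^2+6L_e$.
Summing over the nine incidences of each edge yields
\[
N\le18mg_z^2+54L.
\]
If $\psi(u)=\psi(v)$, then \eqref{eq:L2} for $T_e^1$ and \eqref{eq:L1} for $T_e^2,T_e^3$ give
\[
g_z\le g_u+|g_u-g_{w_e}|+|g_{w_e}-g_z|\le\sqrt{3L_e}.
\]
Since $G$ is $\varepsilon$-far, this applies to at least $\varepsilon m$ edges. All $L_e$ are nonnegative, so $\varepsilon mg_z^2\le3L$.
Altogether $N\le54L/\varepsilon+54L\le108L/\varepsilon$.
By \eqref{eq:norms}, we obtain $\|M[A,B]\xi\|^2\le(1-\delta)N=\frac{1-\delta}{2}\|\xi\|^2$.
\end{proof}

\subsection{Removing the Optional Edges}\label{sec:optional}

A host has no optional edges, so we must now pay for covering them.
We make this cost negligible by substituting a complete bipartite graph for each optional pair, and an expensive graph for each required pair.
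The expensive graph has an explicit cover that meets its lower bound exactly, so the substitution preserves the gap.
It also evens out the hitcounts on the two sides.

\begin{lemma}\label{lem:optional}
Given a pattern $\Pi=(X,Y,S,F)$ and an integer $t\ge0$, one can compute in time polynomial in $|X|+|Y|$ and $2^t$ an integer $K\ge1$ and a bipartite graph $H$ with $|V(H)|\ge|S|$ such that
\begin{enumerate}
\item if $\Pi$ has a $(1,2^t)$-cover, then $\cl{\Bc}(H)\le2K$, and
\item $\ws(H)\ge K|V(H)|\big/\bigl(2^{t/2}\sigma(\Pi)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction.}
Let $r=\lceil\log(|X|+|Y|)\rceil$, $\ell=t+2r$, $K=2^{t+r}$ and $U=[3]^\ell$.
For $p,q\in U$, write $p\perp q$ if $p$ and $q$ differ in every coordinate.
Let $H_0$ be the bipartite graph with sides $X\times U$ and $Y\times U$ in which $(x,p)$ and $(y,q)$ are adjacent if and only if
\begin{itemize}[nosep]
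\item $(x,y)$ is optional, or
\item $(x,y)$ is required and $p\perp q$.
\end{itemize}
We call the $|S|\,6^\ell$ edges of the second kind \emph{essential}.
Obtain $H$ from $H_0$ by replacing each vertex $(u,p)$ by $d(u)$ pairwise nonadjacent twins.
Then $|V(H)|=2|S|\,3^\ell$, which is polynomial in $|X|+|Y|$ and $2^t$.

\smallskip\noindent\textbf{Proof of (i).}
For $j\in U$, define
\begin{align*}
P_j&=\{p\in U: p_i\ne j_i\text{ for }i\le t+r\text{, and }p_i=j_i\text{ for }i>t+r\},\\
Q_j&=\{q\in U: q_i=j_i\text{ for }i\le t+r\text{, and }q_i\ne j_i\text{ for }i>t+r\}.
\end{align*}
The rectangles $P_j\times Q_j$ partition the set of pairs with $p\perp q$. Each $p$ lies in $2^{t+r}$ of the sets $P_j$, and each $q$ lies in $2^r$ of the sets $Q_j$.

For every rectangle $A\times B$ of a $(1,2^t)$-cover of $\Pi$ and every $j\in U$, the sets $A\times P_j$ and $B\times Q_j$ are the sides of a biclique of $H_0$.
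These bicliques cover all essential edges and hit each vertex at most $2^{t+r}=K$ times.
For each $x\in X$, the non-essential edges at $\{x\}\times U$ form a single biclique.
Adding these bicliques costs each vertex at most $|X|\le K$ further hits.
Replacing every vertex by all of its twins in each guest gives a $2K$-local cover of $H$.

\smallskip\noindent\textbf{Proof of (ii).}
Take a $\Bc$-cover of $H$ of weighted size $\ws(H)$.
In each class of twins keep one vertex of minimum hitcount, and restrict the cover to these vertices.
We obtain a cover of $H_0$ with
\begin{equation}\label{eq:twins}
\sum_{(u,p)\in V(H_0)}d(u)\hit(u,p)\le\ws(H).
\end{equation}
Consider one of its guests. Let $A_x$ be the set of $p$ such that $(x,p)$ lies in the guest, and define $B_y$ in the same way.
The rectangle $\{x:A_x\ne\varnothing\}\times\{y:B_y\ne\varnothing\}$ is admissible, because forbidden pairs give no edges.

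Let $(x,y)\in S$ with $A_x,B_y\ne\varnothing$. Then $p\perp q$ for all $p\in A_x$ and $q\in B_y$.
In each coordinate, the projections of $A_x$ and $B_y$ are thus disjoint subsets of $[3]$, and their sizes have product at most $2$.
Hence $|A_x||B_y|\le2^\ell$.
We apply \eqref{eq:sigma} with $f(x)=\sqrt{|A_x|}$ and $g(y)=\sqrt{|B_y|}$, followed by the inequality of arithmetic and geometric means. This bounds the number of essential edges in the guest by
\[
\sum_{(x,y)\in S}|A_x||B_y|\le2^{\ell/2}\sum_{(x,y)\in S}\sqrt{|A_x||B_y|}\le\frac{2^{\ell/2}\sigma(\Pi)}{2}\Bigl(\sum_xd(x)|A_x|+\sum_yd(y)|B_y|\Bigr).
\]
Summing over all guests and using \eqref{eq:twins}, we get $|S|\,6^\ell\le2^{\ell/2}\sigma(\Pi)\ws(H)/2$. Therefore
\[
\ws(H)\ge\frac{2^{\ell/2}\,|V(H)|}{\sigma(\Pi)}=\frac{K\,|V(H)|}{2^{t/2}\sigma(\Pi)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:optional} to $\Pi_G^t$ and $t$, and put $k=2K$.
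The pattern $\Pi_G^t$ has at most $2(21m)^t$ elements and $(54m)^t$ required pairs, which gives the bounds on $n$ and on the running time.
If $G$ is $3$-colorable, then $\Pi_G^t$ has a $(1,2^t)$-cover by Lemmas~\ref{lem:base} and~\ref{lem:power}, so $\cl{\Bc}(H)\le k$.
If $G$ is $\varepsilon$-far, the same lemmas give $2^{t/2}\sigma(\Pi_G^t)\le(1-\delta)^{t/2}$.
With $\eta=-\frac12\log(1-\delta)$, it follows that $\ws(H)\ge2^{\eta t}Kn=2^{\eta t-1}kn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Given a \textsf{3-SAT} formula on $N$ variables, apply Theorem~\ref{thm:gap3col}, delete isolated vertices, and apply Theorem~\ref{thm:reduction}.
Here $m\le N^a$ for a constant $a$. We may assume that $m$ is large, as otherwise we can test $3$-colorability directly.
By \eqref{eq:ws}, a satisfiable formula gives $\cl{\Bc}(H)\le k$ and $\ws(H)\le kn$. For an unsatisfiable formula, the two parameters are at least $2^{\eta t-1}$ times these bounds.
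So a polynomial-time approximation of either parameter with ratio below $2^{\eta t-1}$ decides the formula in time $N^{O(t)}$.

For (i), take a sufficiently large constant $t$.

For (ii), take $t=\lceil(\log m)^{1/\gamma}\rceil$. Then $\log n\le Ct\log m\le Ct^{1+\gamma}$, so $(\log n)^{1-\gamma}=O(t^{1-\gamma^2})$. This is less than $\eta t-1$ for large $m$, and $N^{O(t)}$ is quasi-polynomial.

For (iii), put $\beta=\gamma/(2a)$ and $t=\lceil m^\beta\rceil$.
From $n\ge m^t$ we get $\log\log n\ge\log t\ge\beta\log m$, and hence $\log n/\log\log n\le Ct/\beta$.
For $c=\eta\beta/(2C)$ and large $m$, this yields $n^{c/\log\log n}\le2^{\eta t/2}<2^{\eta t-1}$.
The running time is $2^{O(N^{\gamma/2}\log N)}$, contrary to the assumption.
\end{proof}

\section{Local covers with bipartite graphs}

We prove Theorem~\ref{thm:bip} by combining a classical encoding of colorings as independent sets with the averaging argument that goes back to Hansel~\cite{Hansel}.
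The same argument underlies the bound $\cl{\calB}(H)\ge\log\chi_{\mathrm f}(H)$ of~\cite{GS} in terms of the fractional chromatic number.

The Cartesian product $G\mathbin{\square}K_q$ has vertex set $V(G)\times\mathbb{Z}_q$. Two vertices $(u,i)$ and $(v,j)$ are adjacent if $u=v$ and $i\ne j$, or if $uv\in E(G)$ and $i=j$.

\begin{lemma}\label{lem:box}
For every graph $G$ and $q=2^k$, we have $\cl{\calB}(G\mathbin{\square}K_q)\le k$ if and only if $\chi(G)\le q$.
\end{lemma}
\begin{proof}
Let $H=G\mathbin{\square}K_q$.
If $\psi\colon V(G)\to\mathbb{Z}_q$ is a proper coloring, then $(v,i)\mapsto\psi(v)+i$ is a proper $q$-coloring of $H$.
As in~\cite{HHM}, write the colors as strings of $k$ bits. For each position, the edges whose ends differ in that position form a bipartite graph, and these $k$ graphs cover $H$.

Conversely, take a $k$-local $\calB$-cover of $H$ and fix a bipartition of each guest.
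Choose one side of each guest independently and uniformly at random. Let $I$ be the set of vertices that lie on the chosen side of every guest containing them.
Then $I$ is independent and has expected size at least $2^{-k}|V(H)|=|V(G)|$.
An independent set of size at least $|V(G)|$ contains exactly one vertex $(v,\psi(v))$ for each $v\in V(G)$, and $\psi$ is then a proper $q$-coloring of $G$.
\end{proof}

Since $q$-colorability is $\NP$-complete for every fixed $q\ge3$, Theorem~\ref{thm:bip} follows.

\section{Discussion}

Theorems~\ref{thm:dichotomy} and~\ref{thm:bip} determine the complexity of the $k$-\loc{$\Bc$} and $k$-\loc{$\calB$} problems for every $k$. We close with what remains open for bicliques.

\subsection{Polynomial ratios}

Theorem~\ref{thm:approx} falls short of the ratio $n^{1-\varepsilon}$ known for the global covering number~\cite{CHHK}.

\begin{question}
Is there a $c>0$ such that approximating $\cl{\Bc}$ within $n^c$ is $\NP$-hard?
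\end{question}

One way to force large hitcounts is to build dense hosts without large balanced bicliques.
However, even constant-factor $\NP$-hardness is listed as open for the maximum balanced biclique problem~\cite{Manurangsi}.
Our reduction avoids this difficulty. Its hosts contain very large bicliques, and we only bound how many essential edges these can cover.

\subsection{Small covering numbers}

The number $k$ in Theorem~\ref{thm:reduction} grows with the input. For hosts with $\cl{\Bc}(H)=2$, Proposition~\ref{prop:two} only rules out finding an optimal cover.

\begin{question}
Is there a constant $k$ such that a $k$-local $\Bc$-cover can be found in polynomial time for every host $H$ with $\cl{\Bc}(H)\le2$?
\end{question}

Planar bipartite graphs have orientations with outdegrees at most $2$, and hence $3$-local covers by stars. So $k=2$ is the only hard case for this class.
General planar graphs have $4$-local covers by the same argument, which leaves one value undecided.

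\begin{question}
Is the $3$-\loc{$\Bc$} problem $\NP$-complete on planar hosts?
\end{question}

\end{document}
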